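\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{{\rm d}}

\title{\bf Majorization of exclusion statistics\\ in the thermodynamic Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove Bytsko's conjecture that in every simply-laced minimal affine Toda model, and at every scale, the scaling function for the Gentile statistics of order $G>1$ exceeds that for the Haldane--Wu statistics with $g=1/G$. For the interacting models and integer $G$ we show that $1/G$ can be replaced by $1/(2^G-1)$, and that the base $2$ is optimal. These results follow from a comparison theorem for a large class of extensive statistics. For this class we also prove that the Bethe ansatz equation is uniquely solvable, that its densities are positive, and that its ultraviolet limit is given by the plateau formula. For an arbitrary diagonal S-matrix we show that the majorization holds whenever the Haldane--Wu densities are non-negative, and we give a counterexample without this condition.
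\end{abstract}

\section{Introduction}

In one spatial dimension, the rule by which particles fill momentum states need not be the Fermi or the Bose rule. Two interpolations between them are well known. In the Gentile statistics \cite{Ge} a state holds at most $G$ particles. In the Haldane--Wu statistics \cite{Ha,Wu} each particle removes $g$ available states, so that the maximal occupancy is $1/g$.

The thermodynamics of particles with factorizable scattering is described by the thermodynamic Bethe ansatz (TBA) \cite{YY,Za,KM}. It yields a scaling function $c(r)$ of the inverse temperature $r$, whose limit $c(0)$ is the effective central charge. The TBA was extended to the Haldane--Wu statistics in \cite{BF}. Bytsko \cite{B1} extended it to any extensive statistics, specified by a single-state partition function $f(t)$. The Gentile and Haldane--Wu statistics correspond to
\begin{equation}\label{ff}
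 f_G(t)=\frac{1-t^{G+1}}{1-t}\,,\qquad
 \hat f_g(t)-1=t\,\hat f_g(t)^{1-g}\,.
\end{equation}
We denote their scaling functions by $c_G$ and $\hat c_g$.

It was conjectured in \cite{B1} that in all simply-laced minimal affine Toda models
\begin{equation}\label{conj}
 c_G(r)>\hat c_{1/G}(r)\qquad\hbox{for}\quad G>1,\quad r\ge0\,,
\end{equation}
and that the inequality between the central charges reverses for $0<G<1$. This was proved there for the free model $A_1$ and tested numerically in low rank. The same paper asked whether the majorization is model independent, and it left open the solvability of the generalized TBA equation.

Later Bytsko \cite{B2} proved that $f_G>\hat f_{1/G}$ for $G>1$. He deduced the corresponding inequality for the entropy densities and, for a single species with non-negative coupling, for the central charges. To our knowledge, (\ref{conj}) has remained open at $r=0$ for models with unequal masses, and at general $r$ for every interacting model. Existence and uniqueness theorems for TBA equations are given in \cite{FKS} and, for all ADE diagrams with Fermi statistics, in \cite{HR}.

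The difficulty is that the Toda kernels are repulsive. A larger occupation of one state suppresses the others, so that $f_G>\hat f_g$ cannot simply be carried through an iteration. We use instead an exact identity, which reduces the comparison to positivity of the Bethe densities. Positivity then follows from an a priori bound: the mean occupancy never exceeds one, even for bosons.

By a {\em minimal model} we mean the minimal scattering theory of an ADE diagram or of a tadpole diagram $T_n$ (the model $A_{2n}^{(2)}$), with $l$ species that all obey the same statistics. Let $\xi_G$ be the largest of the plateau values $x_a=e^{-\e_a^0}$ for the Gentile statistics (see Section 5), and $\xi_\infty$ the same quantity for bosons.

\begin{thm}\label{main}
In every minimal model, $c_G(r)$ and $\hat c_g(r)$ are well defined for all real $G,g>0$ and all $r\ge0$. They have the following properties.
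\begin{itemize}
\item[\rm(a)] For all $r\ge0$, $c_G(r)>\hat c_{1/G}(r)$ if $G>1$, and $c_G(r)<\hat c_{1/G}(r)$ if $0<G<1$.
\item[\rm(b)] If the model is not $A_1$ and $G\ge2$ is an integer, then
\begin{equation}\label{strong}
 c_G(r)>\hat c_g(r)\qquad\hbox{for all}\quad r\ge0
\end{equation}
whenever $g\ge 1/(2^G-1)$.
\item[\rm(c)] In the setting of {\rm(b)}, inequality {\rm(\ref{strong})} holds if $g\ge\xi_G^{\,G-1}$ and fails if $g\le \xi_G^{\,G+1}/(l(G+1))$. Moreover, $\xi_G\to\xi_\infty$ as $G\to\infty$. For $A_2$ and $T_1$ one has $\xi_\infty=1/2$, so the base $2$ in {\rm(b)} cannot be increased.
\end{itemize}
\end{thm}

Section 2 introduces the class of statistics that we can treat. Section 3 compares the functions (\ref{ff}). Section 4 contains the comparison identity. In Section 5 we solve the TBA equation of the minimal models, and in Section 6 we find its ultraviolet limit. Theorem \ref{main} is proved in Section 7. Section 8 answers the question of model independence, and Section 9 concludes.

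\section{Admissible statistics}

By a {\em statistics} we mean a $C^1$ function $f$ on $[0,R)$, $R\ge1$, such that $f(0)=1$, $f'(t)>0$ for $t>0$, and
$$
 F(\e)=\ln f(e^{-\e})
$$
is convex. The mean occupancy is $\mu(t)=tf'(t)/f(t)=-F'(\e)$, where $t=e^{-\e}$. Convexity means that $\mu$ is non-decreasing in $t$. We write $\cE$ for the inverse function of $F$.

If $f=\sum P_kt^k$ with $P_k\ge0$, then $F''$ is a variance and $F$ is convex. For $f_G$ with real $G>0$ we have
$$
 4F_G''(\e)=\frac1{\sinh^2(\e/2)}-\frac{(G+1)^2}{\sinh^2((G+1)\e/2)}>0\qquad(\e\ne0)
$$
and $F_G'(+\infty)=0$, so $f_G$ is a statistics. For $\hat f_g$, equation (\ref{ff}) gives
\begin{equation}\label{hw}
 \hat\cE_g(\ell)=-\ln(1-e^{-\ell})-g\ell\,,\qquad
 \frac1\mu=g+\frac1{\hat f_g-1}\,,
\end{equation}
so $\hat f_g$ is a statistics too. In both cases $R=\infty$.

The equation $tf(t)=1$ has a unique root $t_*\in(0,1)$. With $\e_*=-\ln t_*$ it reads $F(\e_*)=\e_*$. We call a statistics {\em admissible} if
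\begin{equation}\label{adm}
 \mu(t_*)\le1\,.
\end{equation}

\begin{lem}\label{L1}
The following statistics are admissible: $f_G$ for real $G>0$; $\hat f_g$ for $g>0$; and every non-constant $f=1+\sum_{k\ge1}P_kt^k$ with $P_1\ge P_2\ge\dots\ge0$.
\end{lem}

\begin{proof}
Suppose that $(1-t)(f(t)-1)/t$ is non-increasing on $(0,1)$. Taking the logarithmic derivative, we get $tf'/(f-1)\le1/(1-t)$, that is,
$$
 \mu(t)\le\frac{1-1/f(t)}{1-t}\,.
$$
The right side equals $1$ at $t_*$. For $f_G$ the function in question is $1-t^G$. For the power series it is $P_1-\sum_{k\ge1}(P_k-P_{k+1})t^k$. Both are non-increasing. Finally, for $\hat f_g$ we have $\mu\le\hat f_g-1=\hat f_g^{\,-g}<1$ at $t=t_*$.
\end{proof}

The last family includes the Fermi, Bose and Boltzmann statistics.

\section{Comparison of partition functions}

For $G,t>0$ define
\begin{equation}\label{Gam}
 \Gamma_G(t)=\frac{\ln f_G(t)-\ln f_{G-1}(t)}{\ln f_G(t)}\,.
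\end{equation}
The relation $f_G-1=tf_{G-1}$ becomes $f_G-1=t\,f_G^{\,1-\Gamma_G}$. Thus the Gentile statistics is a Haldane--Wu statistics whose parameter depends on $t$.

\begin{lem}\label{L2}
Let $t>0$.
\begin{itemize}
\item[\rm(i)] The difference $f_G(t)-\hat f_g(t)$ has the sign of $g-\Gamma_G(t)$.
\item[\rm(ii)] $\Gamma_G(t)<1/G$ for $G>1$, and $\Gamma_G(t)>1/G$ for $0<G<1$.
\item[\rm(iii)] For integer $G\ge2$, $\Gamma_G$ is strictly increasing and $\Gamma_G(t)\le t^{G-1}$.
\item[\rm(iv)] For integer $G\ge2$, $\Gamma_G(t_*)<1/(2^G-1)$, where $t_*f_G(t_*)=1$.
\end{itemize}
\end{lem}

Parts (i) and (ii) amount to Proposition 4 of \cite{B2} and the remark after it. We include a short proof.

\begin{proof}
(i) We have $t=f_G^{\,\Gamma_G}(1-1/f_G)=\hat f_g^{\,g}(1-1/\hat f_g)$. For $f>1$ and $g>0$ the expression $f^g(1-1/f)$ increases in both $f$ and $g$.

(ii) The function $\psi(s)=\ln f_s(t)$ is strictly concave for $s>-1$. Indeed, $\psi''=-t^{s+1}\ln^2t/(1-t^{s+1})^2$ for $t\ne1$, and $\psi=\ln(s+1)$ for $t=1$. Also $\psi(0)=0$. The slope of $\psi$ over $[G-1,G]$ is therefore smaller than its slope $\psi(G)/G$ over $[0,G]$ if $G>1$, and larger if $G<1$.

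(iii) Put $Y=1/t$, $Q_k=Y+\dots+Y^k$ and $d_k=\ln(f_k/f_{k-1})=\ln(1+1/Q_k)$. Then $1/\Gamma_G=\sum_{k=1}^Gd_k/d_G$, and
$$
 -\frac{\partial\ln d_k}{\partial\ln Y}
 =\frac1{(1+Q_k)\ln(1+1/Q_k)}\cdot\frac{\sum_{j=1}^kjY^j}{\sum_{j=1}^kY^j}\,.
$$
Both factors increase strictly with $k$, the first because $(1+Q)\ln(1+1/Q)$ decreases in $Q$. Hence $d_k/d_G$ increases with $Y$ for $k<G$, and $\Gamma_G$ increases with $t$. Furthermore,
$$
 \Gamma_G\le\frac{t^G}{f_{G-1}\ln f_G}\le\frac{t^G}{(1+t)\ln(1+t)}\le t^{G-1}.
$$

(iv) Here $t_*$ solves $t+\dots+t^{G+1}=1$, so $Y_G=1/t_*$ increases with $G$. With $B_G=Y_G^{G+1}$ this equation reads $Y_G=2-1/B_G$. Since $f_G(t_*)=Y_G$ and $f_{G-1}(t_*)=Y_G(Y_G-1)$,
$$
 \Gamma_G(t_*)=\frac{-\ln(1-1/B_G)}{\ln Y_G}\le\frac1{(B_G-1)\ln Y_G}\,.
$$
Substitution into the equation for $t_*$ shows that $Y_2>11/6$ and $Y_3>1.92$. Hence $(B_2-1)\ln Y_2>5\cdot0.6=3$ and $(B_3-1)\ln Y_3>12.5\cdot0.64=8$. Finally, $B_{G+1}>Y_GB_G=2B_G-1$. By induction, $(B_G-1)\ln Y_G>2^G$ for all $G\ge3$.
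\end{proof}

\section{TBA equation and comparison identity}

Consider $l$ species with masses $m_a>0$ and a diagonal S-matrix, and let $\varphi_{ab}=-i\partial_\theta\ln S_{ab}$. We assume that the kernels $K_{ab}=-\varphi_{ab}/2\pi$ are real and integrable, with $K_{ab}(\theta)=K_{ba}(-\theta)$. Put $\nu_a=rm_a\cosh\theta$ and
$$
 (Ku)_a(\theta)=\sum_b\int\dd\theta'\,K_{ab}(\theta-\theta')u_b(\theta')\,,\qquad
 \langle u,v\rangle=\sum_a\int\dd\theta\,u_av_a\,.
$$
The TBA equation and the scaling function of \cite{B1} are
\begin{equation}\label{TBA}
 \e=\nu+KL\,,\qquad L_a=F_a(\e_a)\,,\qquad c(r)=\frac3{\pi^2}\langle\nu,L\rangle\quad(r>0)\,.
\end{equation}
By (\ref{hw}), for $f_a=\hat f_g$ these are the equations of \cite{BF} with $g_{ab}=g\delta_{ab}$ and $L_a=\ln(1+1/y_a)$. A {\em solution} is a continuous real $\e$ for which $\e-\nu$ and $L$ are bounded. For $r>0$, both $L_a$ and $\mu_a=-F_a'(\e_a)$ are then $O(e^{-\nu_a})$.

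Let $\rho_a$ denote the density of states multiplied by $2\pi r$. It satisfies the Bethe equation
\begin{equation}\label{rho}
 \rho+K(\mu\rho)=\nu\,,\qquad \rho-\nu\ \hbox{ bounded}.
\end{equation}
The physical interpretation requires $\rho_a\ge0$, but this is not part of (\ref{TBA}).

\begin{pro}\label{P1}
Let $\e$ and $\tilde\e$ solve {\rm(\ref{TBA})} with the same $K$ and $\nu$, $r>0$, for statistics $f_a$ and $\tilde f_a$. Assume that $\tilde\e_a$ takes values in the domain of $F_a$. If equation {\rm(\ref{rho})} for $\e$ has a solution $\rho\ge0$, then
\begin{equation}\label{cmp}
 \tilde c(r)-c(r)\ge\frac3{\pi^2}\,\bigl\langle\rho,\ \tilde F(\tilde\e)-F(\tilde\e)\bigr\rangle\,.
\end{equation}
\end{pro}

\begin{proof}
We use (\ref{rho}), the symmetry of $K$, and $K(\tilde L-L)=\tilde\e-\e$. All integrals converge absolutely, and
\begin{align*}
 \langle\nu,\tilde L-L\rangle&=\bigl\langle\rho,\ \tilde L-L+\mu(\tilde\e-\e)\bigr\rangle\\
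 &=\bigl\langle\rho,\ \tilde F(\tilde\e)-F(\tilde\e)\bigr\rangle
 +\bigl\langle\rho,\ F(\tilde\e)-F(\e)-F'(\e)(\tilde\e-\e)\bigr\rangle\,.
\end{align*}
The last term is non-negative because $F$ is convex.
\end{proof}

This is a form of the Yang--Yang variational principle \cite{YY}: the equilibrium densities of one statistics serve as trial densities for the other.

\section{Y-system and positivity of densities}

In this section and the next we fix a minimal model other than $A_1$. Let $I$ be its incidence matrix and $h\ge3$ its Coxeter number ($h=2n+1$ for $T_n$). We use two known facts \cite{KM,Zy,RTV}. First, $Im=2\cos(\pi/h)\,m$. Second, in Fourier space $(1+K)^{-1}=1-I/(2\cosh(\pi k/h))$. Equivalently,
\begin{equation}\label{T}
 K=\sum_{j\ge1}\cT^j\,,\qquad
 \cT_{ab}(\theta)=I_{ab}\,s(\theta)\,,\qquad s(\theta)=\frac h{4\pi\cosh(h\theta/2)}\,,
\end{equation}
where $\cT$ acts by convolution in the same way as $K$. In particular, $K_{ab}\ge0$, and $N=\int K\,\dd\theta=I(2-I)^{-1}$.

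Since $\int s=1/2$, the operator $\cT$ has norm $\cos(\pi/h)<1$ with respect to $\|u\|=\sup_{a,\theta}|u_a(\theta)|/m_a$. Since $\int s\cosh\theta\,\dd\theta=1/(2\cos(\pi/h))$, we have $\cT\nu=\nu$. Applying $1-\cT$ to the bounded functions $\e-\nu$ and $\rho-\nu$, we see that (\ref{TBA}) and (\ref{rho}) are equivalent to
\begin{equation}\label{univ}
 \e=\cT Z(\e)\,,\qquad \rho=\cT\bigl((1-\mu)\rho\bigr)\,,\qquad\hbox{where}\quad Z(\e)=\e+F(\e)\,.
\end{equation}
The first equation is the integral form of the Y-system of \cite{B1}.

For fermions $0<Z'<1$ everywhere, and a contraction argument of the kind used in \cite{HR} applies. In general $Z'=1-\mu$ can be large and negative. The main step is to show that no solution enters the region where $Z'<0$.

\begin{pro}\label{P2}
Let $f$ be admissible. For each $r\ge0$ the TBA equation has exactly one solution. For $r=0$ it is a constant vector $\e^0=NF(\e^0)$. For all $r$,
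\begin{equation}\label{apr}
 \e_a(\theta)\ge\e_a^0\ge\e_*\,.
\end{equation}
For $r>0$ equation {\rm(\ref{rho})} has exactly one solution, and $\rho_a>0$. Moreover, $|\e_a-\nu_a|\le C$ and $|\rho_a-\nu_a|\le C$ with $C$ independent of $r$.
\end{pro}

\begin{proof}
By (\ref{adm}), $0\le Z'\le1$ on $[\e_*,\infty)$, so $Z\ge Z(\e_*)=2\e_*$ there. For $0<\e<\e_*$ we have $F(\e)>\e_*$. Thus
$$
 Z(\e)\ge\e_*+\min(\e,\e_*)\qquad\hbox{for all }\e>0\,.
$$
Every solution is positive, because $KL>0$. Let $\e_{\min}=\inf_{a,\theta}\e_a(\theta)$. Each row of $I$ has sum at least $1$, so (\ref{univ}) gives
$$
 \e_{\min}\ge\tfrac12\bigl(\e_*+\min(\e_{\min},\e_*)\bigr)\,.
$$
This forces $\e_{\min}\ge\e_*$.

Hence all solutions lie in the set $X_r$ of continuous $\e\ge\e_*$ with $\e-\nu$ bounded. This set is complete for the distance $\|\e-\tilde\e\|$. For $\e\in X_r$ we have $\cT Z(\e)\ge\e_*$, and $\cT Z(\e)-\nu=\cT(\e-\nu+F(\e))$ is bounded. So $\cT Z$ maps $X_r$ to itself. As $0\le Z'\le1$, it is an order-preserving contraction, and it has a unique fixed point.

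For $r=0$ the fixed point is constant by translation invariance. The non-empty closed subset $\{\e\ge\e^0\}$ of $X_r$ is invariant, which proves (\ref{apr}). Consequently $0<L_a\le\e_*$, and $\e-\nu=KL$ is bounded uniformly in $r$.

By (\ref{apr}), $0\le\mu_a\le1$. The function $w=\rho-\nu$ has to satisfy
$$
 w=\cT\bigl((1-\mu)w-\mu\nu\bigr)\,.
$$
The right side is again a contraction, so there is a unique bounded solution. Since $\mu(t)\le{\rm const}\cdot t$ on $[0,t_*]$ and $\e\ge\nu$, the term $\mu\nu$ is bounded uniformly in $r$. Hence so is $w$. By (\ref{univ}), the contraction preserves the closed set $\{\nu+w\ge0\}$, and therefore $\rho\ge0$. Finally, $(1-\mu_a)\rho_a>0$ for large $|\theta|$, so (\ref{univ}) gives $\rho_a>0$ everywhere.
\end{proof}

\section{Ultraviolet limit}

The next formula was obtained in \cite{B1} on the assumption that the solution develops a plateau. We follow the usual computation \cite{Za,KM} and control its error terms.

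\begin{pro}\label{P3}
If $f$ is admissible, then
\begin{equation}\label{c0}
 c(0):=\lim_{r\to0}c(r)=\frac6{\pi^2}\sum_a\Bigl(\int_{\e^0_a}^\infty F(\e)\,\dd\e+\frac12\,\e^0_aF(\e^0_a)\Bigr)\,.
\end{equation}
\end{pro}

\begin{proof}
The derivatives $K'_{ab}$ are integrable because $K=\cT+\cT K$. Also $\int|\theta|K_{ab}\,\dd\theta<\infty$, because the first absolute moment of the kernel of $\cT^j$ is $O(j\cos^j(\pi/h))$.

Thus $u=\e-\nu=KL$ and $u'=K'L$ are bounded uniformly in $r$. By the Arzel\`a--Ascoli theorem, every sequence $r\to0$ has a subsequence along which $u$ converges locally uniformly. By dominated convergence the limit solves the equation with $r=0$, so it equals $\e^0$. Hence $\e\to\e^0$ and $u'\to0$ pointwise. It follows that $L'=-\mu(\nu'+u')$ tends to zero pointwise. It is also uniformly bounded, since $\mu\le1$ and $\mu|\nu'|\le\mu\nu$.

Consider
$$
 J=\sum_a\int_0^\infty\dd\theta\,(L_a\e_a'-\e_aL_a')
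  =\sum_a\Bigl(2\int_{\e_a(0)}^\infty F(\e)\,\dd\e+\e_a(0)L_a(0)\Bigr)\,.
$$
We evaluate $J$ a second time by inserting $\e=\nu+KL$. The solution is even by uniqueness, and $\nu_a-\nu_a'=rm_ae^{-\theta}$. So the terms with $\nu$ give
$$
 \sum_a\Bigl(2\int_0^\infty\dd\theta\,L_a\nu_a'+\nu_a(0)L_a(0)\Bigr)=\langle\nu,L\rangle+O(r)\,.
$$
The terms with $KL$ give
$$
 \sum_{a,b}\int_0^\infty\dd\theta\int_{-\infty}^\infty\dd\theta'\,K_{ab}(\theta-\theta')
 \bigl(L_a(\theta)L_b'(\theta')-L_a'(\theta)L_b(\theta')\bigr)\,.
$$
The part with $\theta'>0$ vanishes by antisymmetry. On the quadrant $\theta>0>\theta'$ the kernel is integrable, as its first moment is finite. That part therefore tends to zero by dominated convergence. Thus $J=\langle\nu,L\rangle+o(1)$, which proves (\ref{c0}).
\end{proof}

We will also need a variational form of (\ref{c0}), of the type familiar from the saddle point analysis of fermionic sums \cite{NRT}. For a vector $L$ with non-negative entries put
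\begin{equation}\label{W}
 W(L)=\sum_a\int_0^{L_a}\cE(\ell)\,\dd\ell-\frac12\,L\cdot NL\,.
\end{equation}
The critical points of $W$ are the solutions of the constant equation $\cE(L)=NL$. Since $\int_0^{F(\e)}\cE=\e F(\e)+\int_\e^\infty F$, formula (\ref{c0}) states that $c(0)=\frac6{\pi^2}W(F(\e^0))$.

\section{Minimal affine Toda models}

\subsection{Comparison of admissible statistics}

\begin{thm}\label{gen}
Consider a minimal model other than $A_1$ and two admissible statistics $f$ and $\tilde f$. Let $\tilde\xi=\max_a\exp(-\tilde\e^{\,0}_a)$. If $\tilde f>f$ on $(0,\tilde\xi)$, then $\tilde c(r)>c(r)$ for all $r\ge0$.
\end{thm}

\begin{proof}
Let $r>0$. By Proposition \ref{P2}, $\rho>0$ and $\exp(-\tilde\e_a)\le\tilde\xi$. The integrand in (\ref{cmp}) is therefore non-negative, and it is positive for large $|\theta|$.

To keep the inequality strict in the limit, take $C>-\ln\tilde\xi$ so large that the bounds of Proposition \ref{P2} hold for both statistics. For $rm_1\le2C$, the set of $\theta>0$ with $2C\le\nu_1\le4C$ has length at least $\ln2$, because $\nu_1'\le\nu_1$. On this set $\rho_1\ge C$ and $2C\le\tilde\e_1\le5C$. Hence
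$$
 \tilde c(r)-c(r)\ge\frac{3C\ln2}{\pi^2}\,\min_{[2C,5C]}(\tilde F-F)>0\,.
$$
This bound does not depend on $r$, and Proposition \ref{P3} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For $A_1$ we have $K=0$ and $c(r)=\frac6{\pi^2}\int_0^\infty F(\sqrt{z^2+r^2m^2})\,\dd z$ for all $r\ge0$. So (a) follows from Lemma \ref{L2}(i,ii). From now on the model is not $A_1$. The scaling functions are well defined by Lemma \ref{L1} and Propositions \ref{P2} and \ref{P3}.

Part (a) follows from Theorem \ref{gen} and Lemma \ref{L2}(i,ii). For $G<1$ we take $\tilde f=\hat f_{1/G}$ and $f=f_G$.

Now let $G\ge2$ be an integer. By (\ref{apr}), $\xi_G\le t_*$. For $0<t<\xi_G$, Lemma \ref{L2}(iii,iv) gives
$$
 \Gamma_G(t)<\min\Bigl\{\frac1{2^G-1}\,,\ \xi_G^{\,G-1}\Bigr\}\,.
$$
Lemma \ref{L2}(i) and Theorem \ref{gen} then yield (b) and the first assertion of (c).

To prove the failure for small $g$, let $L$ and $\hat L$ be the plateau values $F(\e^0)$ for the Gentile and Haldane--Wu statistics. At the respective points $t_*$ we have $f_G=Y_G<2$ and $\hat f_g=1+\hat f_g^{\,-g}<2$. So both vectors lie in the cube $(0,\ln2)^l$. On this cube $-\hat\cE_g'>1$ by (\ref{hw}). The matrix $1+N=2(2-I)^{-1}$ is positive definite. Hence $\hat W_g$ is concave on the cube and is maximal at its critical point $\hat L$.

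For $\ell=\ln f_G(t)$, the definition of $\Gamma_G$ gives $\hat\cE_g(\ell)-\cE_G(\ell)=d_G(t)-g\ell$, where $d_G=\ln(f_G/f_{G-1})$. As long as $f_G\le2$, we have $d_G=-\ln(1-t^G/f_G)\ge t^G/2$ and $\dd\ell/\dd t\ge1/2$. Therefore
\begin{align*}
 \frac{\pi^2}6\bigl(\hat c_g(0)-c_G(0)\bigr)&\ge\hat W_g(L)-W_G(L)
 =\sum_a\int_0^{L_a}(d_G-g\ell)\,\dd\ell\\
 &\ge\frac{\xi_G^{\,G+1}}{4(G+1)}-\frac{g\,l\ln^22}2\,.
\end{align*}
Since $\ln^22<1/2$, this is positive for $g\le\xi_G^{\,G+1}/(l(G+1))$.

For $G\ge2$ the vectors $\e^0=NL$ are bounded, and their entries exceed $\ln(11/6)$. Every limit point as $G\to\infty$ thus solves the bosonic constant equation. Its solution is unique, so $\xi_G\to\xi_\infty$. For $A_2$ (the Potts model) and $T_1$ (the Yang--Lee model) each row of $I$ has sum $1$, and $\e_a^0=\e_*$ solves (\ref{univ}). For bosons $t_*=1/2$. This completes the proof. \qed

\subsection{Dilogarithm inequalities}

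Let $\cL$ be the Rogers dilogarithm. The summand in (\ref{c0}) is evaluated in terms of $\cL$ in \cite{B1} for $f_G$ and in \cite{B2} for $\hat f_g$. Let $x_a,y_a\in(0,1)$ solve
$$
 x_a=\prod_bf_G(x_b)^{-N_{ab}}\,,\qquad y_a=\prod_b(1-y_b)^{N_{ab}+g\delta_{ab}}\,.
$$
For every diagram other than $A_1$, every integer $G\ge2$ and every $g\ge1/(2^G-1)$, Theorem \ref{main} at $r=0$ gives
\begin{equation}
 \sum_a\Bigl(\cL(x_a)-\frac{\cL(x_a^{G+1})}{G+1}\Bigr)>\sum_a\cL(y_a)\,.
\end{equation}

\section{Dependence on the model}

We return to a general kernel $K$ as in Section 4. Throughout this section $G>1$ and $g=1/G$.

\subsection{Cases where the majorization holds}

\begin{pro}\label{P4}
{\rm(i)} Let $r>0$. If a Haldane--Wu solution has non-negative densities, then $c_G(r)>\hat c_g(r)$ for every Gentile solution of the same model.

{\rm(ii)} Let $N$ be any real symmetric matrix with $L\cdot(N+g)L>0$ for all non-zero $L\ge0$. Then the constant Gentile equation has a solution for which the right side of {\rm(\ref{c0})} exceeds that of every constant Haldane--Wu solution.
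\end{pro}

\begin{proof}
Part (i) follows from Proposition \ref{P1} and Lemma \ref{L2}. The inequality is strict because $\rho_a>0$ for large $|\theta|$.

For (ii), note that $f_G(t)\le(G+1)t^G$ for $t\ge1$. Hence $\cE_G(\ell)\le{\rm const}-g\ell$ for large $\ell$, and $W_G\to-\infty$ at infinity in the orthant $L\ge0$. Since $\cE_G(0+)=+\infty$, the maximum of $W_G$ is attained at an interior critical point. As $\cE_G>\hat\cE_g$, every Haldane--Wu solution $\hat L$ satisfies $\hat W_g(\hat L)<W_G(\hat L)\le\max W_G$.
\end{proof}

The case $l=1$, $N\ge0$ of (ii) is the central charge inequality of \cite{B2}.

\subsection{A counterexample}

The hypothesis in Proposition \ref{P4}(i) cannot be dropped. For a positive integer $p$, consider two species with
\begin{equation}\label{S}
 S_{ab}(\theta)=\left(\frac{\sinh\theta+i\sin\frac\pi3}{\sinh\theta-i\sin\frac\pi3}\right)^{p\,q_aq_b},
 \qquad(q_1,q_2)=(1,2)\,.
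\end{equation}
These powers of the Yang--Lee amplitude are unitary and crossing symmetric. We do not claim that they come from a local field theory.

\begin{thm}\label{cex}
For every $G>1$ and all sufficiently large $p$, there are masses $m_1,m_2$ and a scale $r>0$ such that both TBA equations for {\rm(\ref{S})} have unique solutions and $c_G(r)<\hat c_{1/G}(r)$.
\end{thm}

\begin{proof}
Here $K_{ab}=p\,q_aq_bK_0$, where $K_0$ is the kernel of $T_1$. By (\ref{T}), both $K_0$ and its Fourier transform are positive. With $*$ denoting convolution, the TBA equation reads
$$
 \e_a=\nu_a+q_aU\,,\qquad U=p\,K_0*\sum_bq_bF(\nu_b+q_bU)\,.
$$
The last expression is a continuous map on the cone of non-negative continuous functions vanishing at infinity. Its image is equicontinuous and is dominated by the image of $U=0$. Schauder's theorem thus gives a solution. The difference of two solutions satisfies $0\le\langle\delta L,K\delta L\rangle=\langle\delta L,\delta\e\rangle$. Since $F$ is strictly decreasing, $\delta\e=0$.

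{\em Choice of parameters.} Put $\alpha=9e^{40}$, $b_1=20+\ln(9/2)$ and $b_2=0$. Define $r=r(p)$, $\Lambda$ and the masses by
$$
 \Lambda=\frac{pK_0(0)}{\sqrt r}=\frac{\alpha\,e^r}{\sqrt{2\pi}}\,,\qquad m_a=1+\frac{b_a}r\,.
$$
Then $r\to\infty$ as $p\to\infty$. In the variable $y=\sqrt r\,\theta$ we have $\nu_a-r\ge y^2/2$ and $\nu_a-r\to b_a+y^2/2$. Also $U=\cK\sum_aq_a\Lambda L_a$, where $\cK$ is convolution in $y$ with $K_0(y/\sqrt r)/K_0(0)$. This kernel lies in $(0,1]$ and tends to $1$ pointwise.

{\em Leading order.} Since $\e_a\ge r$, we need only the expansions for small $t=e^{-\e}$. For both statistics $F\sim t$ and $\mu\sim t$, while
$$
 F_G=t+\tfrac12t^2+o(t^2)\,,\qquad \hat F_g=t+(\tfrac12-g)t^2+o(t^2)\,.
$$
Thus $\Lambda L_a=O(e^{r-\nu_a})=O(e^{-y^2/2})$ uniformly in $p$. So $U$ is uniformly bounded, and along subsequences it converges pointwise to a constant $u$. By dominated convergence, $u=\alpha(e^{-b_1-u}+2e^{-2u})$. The only root is $u=20$. Hence, for both statistics,
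$$
 \Lambda e^{-\e_a}\to w_a\,n(y)\,,\qquad(w_1,w_2)=(2,9)\,,\qquad n(y)=\frac{e^{-y^2/2}}{\sqrt{2\pi}}\,.
$$

{\em Difference of the solutions.} Let hats mark the Haldane--Wu solution. Put $\eta_a=\Lambda^2(L_a-\hat L_a)$, $\eta=\sum_aq_a\eta_a$ and $V=\Lambda(U-\hat U)=\cK\eta$. By the mean value theorem,
$$
 \eta_a=D_a-q_aM_aV\,,\qquad D_a=\Lambda^2(F_G-\hat F_g)(\e_a)\,,
$$
where $M_a>0$ is the value of $-\Lambda\hat F_g'$ at a point between $\e_a$ and $\hat\e_a$. Both $D_a$ and $M_a$ are uniformly $O(e^{r-\nu_a})$. Their pointwise limits are $gw_a^2n^2$ and $w_an$.

The kernel of $\cK$ is the Fourier transform of a probability measure. The Cauchy--Schwarz inequality and $M_a>0$ therefore give
$$
 \sup|V|^2\le\int\dd y\,\eta\,\cK\eta=\int\dd y\,\eta V\le\sup|V|\int\dd y\sum_aq_aD_a\,.
$$
So $V$ is uniformly bounded, and $\eta_a=O(e^{r-\nu_a})$. Along subsequences $V$ converges pointwise to a constant $v$, and
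$$
 \int\dd y\,\eta_a\to\Delta_a=\beta w_a^2-q_aw_av\,,\qquad v=\Delta_1+2\Delta_2\,,
$$
where $\beta=g\int n^2\,\dd y>0$. These equations give $v=166\beta/39$, independently of the subsequence.

For $r\ge1$ we have $(\nu_a/r)e^{r-\nu_a}\le(1+y^2/2)e^{-y^2/2}$. Dominated convergence now yields
$$
 \frac{\pi^2\Lambda^2}{3\sqrt r}\bigl(c_G(r)-\hat c_g(r)\bigr)
 =\sum_a\int\dd y\,\frac{\nu_a}r\,\eta_a
 \ \to\ 85\beta-20v=-\frac{5\beta}{39}<0\,,
$$
which proves the theorem.
\end{proof}

By Proposition \ref{P4}(i), the Haldane--Wu solution in this example has no non-negative densities, although it is real and unique.

\section{Conclusion}

We have proved the majorization conjecture of \cite{B1} for all minimal ADE and tadpole models at all scales. It is a special case of a comparison theorem for admissible statistics. For these statistics the TBA equation has a unique solution, the densities are positive, and the plateau formula for the central charge is valid.

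In the interacting models, equality of the maximal occupancies is far from the best condition. The Gentile statistics of order $G$ majorizes the Haldane--Wu statistics of maximal occupancy $2^G-1$, and in a given model the threshold value of $g$ is $\xi_\infty^{\,G+o(G)}$. The majorization with $g=1/G$ is model independent for solutions with non-negative densities. It does not follow from unitarity and crossing alone.

Our two bounds on the threshold differ by a factor of order $G$, and we do not know whether the threshold is always determined by $r=0$. It also remains to decide for which S-matrices the densities are positive. For the Toda models at finite coupling, or with different statistics for different species, the a priori bound of Section 5 does not apply as it stands.

\end{document}
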